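\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{The Size of Diffuse Decompositions of Gaussian Chaoses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn}{Definition}
\newtheorem*{rmk}{Remark}

\begin{document}
\maketitle

\begin{abstract}
Kane showed that every degree-$d$ polynomial of Gaussians is within relative $L^2$ distance $O(\epsilon^N)$ of a polynomial $h(q_1,\ldots,q_m)$ for which $(q_1,\ldots,q_m)$ has density at most $\epsilon^{-c}$ at scale $\epsilon$. His bound on $m$ is of Ackermann type, and he conjectured that a polynomial in $dN/c$ suffices.

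We show that $m=(N/c)^{O_d(1)}$ suffices if an event of probability $\epsilon^N$ may be ignored. If nothing may be ignored, we show that for $d\geq3$ and small $c$ the optimal size is $A_d(\Theta_d(N/c))$, where $A_d$ is the $d$th function of the Ackermann hierarchy. In particular the conjecture is false: cubics already require a tower of height $\Omega(N/c)$.
\end{abstract}

\section{Introduction}

\subsection{Diffuse Decompositions}

Let $X$ be a standard Gaussian vector in $\R^n$, let $p$ be a polynomial of degree at most $d$, and write $|p|_2^2=\E[p(X)^2]$. Carbery and Wright \cite{CW} proved that
\begin{equation}\label{CWEqn}
\Pr(|p(X)|\leq\epsilon|p|_2)=O(d\epsilon^{1/d}).
\end{equation}
The exponent $1/d$ is attained by $x_1^d$, and it is a source of loss in many arguments about polynomial threshold functions. Kane \cite{Kane} avoided this loss by approximating $p$ by a function of a few polynomials whose joint law is well spread out.

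\begin{defn}
A \emph{decomposition of size $m$} of a polynomial $p_0$ of degree at most $d$ is an identity $p_0=h(q_1,\ldots,q_m)$, where the $q_i$ are polynomials of degree at most $d$ and each monomial $\prod t_i^{a_i}$ of the polynomial $h$ has \emph{weighted degree} $\sum a_i\deg q_i$ at most $d$. It is \emph{$(\epsilon,K)$-diffuse with defect $\eta$} if $|q_i|_2\leq1$ for all $i$ and there is a set $\cE$ with $\Pr(X\notin\cE)\leq\eta$ such that, for every $a\in\R^m$,
$$
\Pr(X\in\cE\text{ and }|q_i(X)-a_i|\leq\epsilon\text{ for all }i)\leq K\epsilon^m .
$$
When $\eta=0$, which is the case considered in \cite{Kane}, we call it \emph{$(\epsilon,K)$-diffuse}.
\end{defn}

The main theorem of \cite{Kane} states that every $p$ is within $O_{c,d,N}(\epsilon^N)|p|_2$ of a polynomial with an $(\epsilon,\epsilon^{-c})$-diffuse decomposition of size $O_{c,d,N}(1)$. Kane remarks that his proof would give size $A(d+O(1),N/c)$, where $A$ is the Ackermann function. He conjectures that a polynomial in $dN/c$ is enough.

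\subsection{The Main Theorems}

Our first result reduces the size to a polynomial in $N/c$, at the price of a defect no larger than the error already allowed in the approximation. Below, ``sufficiently small'' means in terms of $d$, $N$ and $c$ only.

\begin{thm}\label{PolyThm}
Let $d\geq1$, $N\geq1$ and $0<c\leq1/2$, and let $\epsilon$ be sufficiently small. For every polynomial $p$ of degree at most $d$ there is a $p_0$ with $|p-p_0|_2\leq\epsilon^N|p|_2$ that has an $(\epsilon,\epsilon^{-c})$-diffuse decomposition with defect $\epsilon^N$ and size at most
$$(N/c)^{O_d(1)}.$$
Moreover $\Pr(X\in\cE,\ (q_1(X),\ldots,q_m(X))\in S)\leq\epsilon^{-c}\vol(S)$ for every Borel set $S$.
\end{thm}

The smoothing and replacement results of \cite[Propositions 17 and 21]{Kane} use diffuseness only to bound the probability of a union of boxes. A defect $\eta$ therefore just adds $O(\eta)$ to their error terms.

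Our second result determines the size when there is no defect. Let $A_1(t)=2t$, and for $e\geq2$ let $A_e(0)=1$ and $A_e(t+1)=A_{e-1}(A_e(t))$. Thus $A_2(t)=2^t$, and $A_3(t)$ is a tower of $t$ twos.

\begin{thm}\label{AckThm}
Let $d\geq3$, $N\geq1$ and $0<c<1/2$, and let $\epsilon$ be sufficiently small.
\begin{enumerate}
\item[(a)] For every polynomial $p$ of degree at most $d$ there is a $p_0$ with $|p-p_0|_2\leq\epsilon^N|p|_2$ that has an $(\epsilon,\epsilon^{-c})$-diffuse decomposition of size at most $A_d(O_d(N/c))$.
\item[(b)] If $N/c>27$, there is a polynomial $p$ of degree $d$ such that every $(\epsilon,\epsilon^{-c})$-diffuse decomposition of every $p_0$ with $|p-p_0|_2=O_{c,d,N}(\epsilon^N)|p|_2$ has size at least $A_d(\lceil N/(3c)\rceil-8)$.
\end{enumerate}
\end{thm}

So Kane's conjecture fails in every degree $d\geq3$, and no primitive recursive function of $d$ and $N/c$ bounds the size. The same method shows that the exponent in Theorem \ref{PolyThm} must grow with $d$.

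\begin{thm}\label{DefectThm}
Theorem \ref{AckThm}(b) remains true for decompositions with defect $\epsilon^N$ if the lower bound is replaced by $\binom{\lceil N/(3c)\rceil-2}{d-1}$.
\end{thm}

\begin{rmk}
The upper bounds extend to all $\epsilon<1$ with error $O_{c,d,N}(\epsilon^N)|p|_2$, as in \cite{Kane}, by taking $p_0=0$ when $\epsilon$ is not small.
\end{rmk}

\subsection{Previous Work}

We know of no earlier improvement to the size bound of \cite{Kane}, and of no earlier superpolynomial lower bound. De and Servedio \cite{DS} and Jones \cite{Jones} decompose Gaussian polynomials into nearly Gaussian parts. Their conclusions are of a different kind, and their sizes are also very large. Regularity lemmas for polynomials over finite fields \cite{GT,KL} have bounds of tower type or worse. In that setting, polynomial bounds were obtained by Lampert and Ziegler \cite{LZ}, who place the polynomial in an ideal instead of an algebra, and by Moshkovitz and Woodruff \cite{MW}, who ask only that one part be nearly independent of the others. Theorem \ref{PolyThm} keeps the algebra and controls all the parts jointly. Theorem \ref{AckThm}(b) is analogous to the lower bounds for graph and hypergraph regularity \cite{Gowers,MS}, although the proof is unrelated.

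Several of our ideas are borrowed. Strong anticoncentration and the scheme of repeatedly refining a decomposition come from \cite{Kane}. Lemma \ref{TaylorLem} is an approximate version of the method of Cohen and Moshkovitz \cite{CM}, who differentiate a rational low-rank decomposition. Bounding the rank of a form by a Taylor expansion at a smooth point appears in \cite{KLP}. Measuring rank relative to the parts of lower degree is the idea of \cite{LZ}. The doubling step in our construction mirrors the step that makes the upper bound of Ananyan and Hochster \cite{AH} for quadrics exponential.

\subsection{Overview of the Paper}

Section \ref{BasicSec} collects notation and basic estimates. The upper bounds are proved in Section \ref{UpperSec}. The lower bounds are proved in Section \ref{LowerSec}, which can be read independently. Section \ref{ConclusionSec} lists what remains open.

\section{Basic Results and Notation}\label{BasicSec}

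\subsection{Basic Notation}

By \emph{parameters} we mean degrees, numbers of polynomials, and exponents such as $N$, $L$ and $c$. The dimensions of the domain and range of a map are not parameters. The numbers $\epsilon$ and $\rho$ are always sufficiently small in terms of the parameters, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on all the parameters. In contrast, $C$ denotes a positive integer that depends only on the integers called $e$ and $s$ below. It may increase from line to line. An event is \emph{negligible} if its probability is $O(\epsilon^L)$, or $O(\rho^L)$, for every fixed $L$.

A \emph{form} is a homogeneous polynomial. Vectors and tensors carry the Euclidean norm $|\cdot|$, and $\langle\cdot,\cdot\rangle$ is the standard bilinear pairing. The \emph{volume} of a list of vectors is the norm of their wedge product. Its \emph{least singular value} is the least norm of a linear combination whose coefficients form a unit vector.

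\subsection{Basic Facts about Polynomials of Gaussians}

We use two standard consequences of hypercontractivity \cite{Janson}. First, $|fg|_2=O(|f|_2|g|_2)$. Second, for a vector-valued polynomial $F$ and fixed $\eta>0$, the event $|F(X)|>\epsilon^{-\eta}|F|_2$ is negligible. We refer to the second fact as \emph{concentration}.

\begin{lem}[{Kane \cite[Proposition 6 and Lemma 7]{Kane}}]\label{KaneLem}
Let $g=(g_1,\ldots,g_k)$ be polynomials, let $J(x)$ be the volume of $\nabla g_1(x),\ldots,\nabla g_k(x)$, and let $F$ be a vector-valued rational function. For $0<\lambda<1/2$ and Borel $S\subseteq\R^k$:
\begin{enumerate}
\item[(a)] $\Pr(g(X)\in S,\ J(X)\geq\lambda)=O(\vol(S)/\lambda)$;
\item[(b)] $\Pr(\prod_i|g_i(X)|<\lambda J(X))=O(\lambda\log^k(1/\lambda))$;
\item[(c)] $\Pr(|F(X)|<\lambda|DF(X)|)=O(\lambda\log(1/\lambda))$.
\end{enumerate}
\end{lem}

In \cite{Kane}, (a) is stated for boxes, with $J(X)$ replaced by the determinant of the derivatives in $k$ independent Gaussian directions. That determinant is distributed as $J(X)$ times an independent $k\times k$ Gaussian determinant, which gives the version above. Part (c) is stated there for polynomials, and we apply it to the numerator and denominator of $F$.

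\subsection{Formal Polynomials}

For a polynomial $F(v)=\sum F_\kappa v^\kappa$ with complex scalar or vector coefficients, we use the Fock norm
$$
\|F\|^2=\sum_\kappa\kappa!\,|F_\kappa|^2=\sum_j|D^jF(0)|^2/j!=\E\left|F\big((X+iX')/\sqrt2\big)\right|^2,
$$
where $X'$ is an independent copy of $X$. This norm does not increase when we take a homogeneous component or compose with a linear contraction. We have $\|FG\|=O(\|F\|\|G\|)$ and $\|DF\|=O(\|F\|)$. Since $U\mapsto\langle U(v),v\rangle$ is the adjoint of the gradient, we also have $\|\langle U(v),v\rangle\|=O(\|U\|)$.

We will need points at which several forms are small at once. This is the reason for working over $\C$.

\begin{lem}\label{PointLem}
Let $a_1,\ldots,a_r$ be forms of positive degree, let $\mathcal F$ be a set of $O(1)$ polynomials, and let $t\geq1$. With probability at least $\rho^{t(2r+2)}$, the point $Y=X+iX'$ satisfies $|a_j(Y)|\leq\rho^t\|a_j\|$ for all $j$, and $\|F(Y+\cdot)\|\leq\|F\|/\rho$ for all $F\in\mathcal F$.
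\end{lem}
\begin{proof}
Let $Y_0,\ldots,Y_r$ be independent copies of $Y$, and let $z$ be uniform on the unit sphere of $\C^{r+1}$. Then $\sum z_lY_l$ has the law of $Y$. The $r$ forms $z\mapsto a_j(\sum z_lY_l)$ have a common zero on the sphere. By Markov's inequality, with probability at least $1/2$ their coefficients are $O(\|a_j\|)$. The first condition then holds within distance $\Omega(\rho^t)$ of the zero, so it has probability $\Omega(\rho^{t(2r+1)})$. Since $\E\|F(Y+\cdot)\|^2=O(\|F\|^2)$, failure of the second condition is negligible.
\end{proof}

\subsection{Systems and Derived Forms}

As in \cite{Kane}, $q$ is \emph{harmonic of degree $e$} if it is a combination of Hermite polynomials of total degree $e$. If $\bar q$ is its homogeneous part of degree $e$, then $q=\exp(-\Delta/2)\bar q$ and $|q|_2=\|\bar q\|$. A \emph{system} $Q$ is a list of $\#Q$ harmonic polynomials of positive degree and norm at most $1$. We write $\bar Q$ for the list of their top parts, and $\cA_e(Q)$ for the space of polynomials in $Q$ of weighted degree at most $e$.

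For a tuple $\x=(x_1,\ldots,x_s)$ of points of $\R^n$, define the \emph{derived forms} $q^\alpha_\x$ by
$$
\exp\Big(\sum_{a=1}^s\big(t_a\partial_{x_a}-t_a^2\Delta/2\big)\Big)\bar q=\sum_{\alpha}t^\alpha q_\x^\alpha ,
$$
where $\partial_x$ is the derivative in the direction $x$. Thus $q^\alpha_\x$ is a form of degree $\deg q-|\alpha|$, and $q^0_\x=\bar q$. Let $Q_\x$ be the list of the $q^\alpha_\x$ with $q\in Q$ and $|\alpha|<\deg q$. Let $Q_\x^\lin$ be the sublist of linear forms, which we regard as vectors. Passing to a subtuple of $\x$ gives sublists of both. We need three properties.

\begin{enumerate}
\item[(D1)] Orthogonality of the Hermite polynomials gives $\E\|q^\alpha_\X\|^2=O(|q|_2^2)$ for a tuple $\X$ of independent Gaussians. For $s=1$ the derived forms are the homogeneous parts of $q(x+\cdot)$, so $Q^\lin_x$ is the list of gradients at $x$.
\item[(D2)] Write $\x+\tau v=(x_1+\tau_1v,\ldots,x_s+\tau_sv)$. This shift multiplies the defining operator by $\exp(\sum t_a\tau_a\partial_v)$. Hence for $|\beta|=\deg q-1$,
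$$q^\beta_{\x+\tau v}=\sum_{\gamma\leq\beta}\frac{|\gamma|!}{\gamma!}\,\tau^\gamma\,\nabla q_\x^{\beta-\gamma}(v).$$
\item[(D3)] Let $y=x'+ix''$ and $\z=(\x,x',x'')$. Setting $(t_{s+1},t_{s+2})=(1,i)$ cancels the two new Laplacians, so
$$q^\alpha_\x(y+v)=\sum_{a,b\geq0}i^b\,q_\z^{(\alpha,a,b)}(v).$$
Different pairs $(q,\alpha)$ involve disjoint parts of $Q_\z$. So the least singular value of the gradients of $Q_\x$ at $y$ is at least that of $Q_\z^\lin$.
\end{enumerate}

\begin{defn}
A system $Q$ is \emph{$(s,c,L)$-independent} if, for a tuple $\X$ of $s$ independent Gaussians, the volume of $Q_\X^\lin$ is at least $\epsilon^c$ with probability at least $1-\epsilon^L$.
\end{defn}

In that case, by (D1) and concentration, outside a further negligible event every sublist of $Q^\lin_\X$ has volume and least singular value at least $\epsilon^{2c}$. The next lemma is a variant of \cite[Lemma 20]{Kane}.

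\begin{lem}\label{CoefLem}
If $Q$ is $(1,1,1)$-independent and $\deg h\leq e$, then $h$ has coefficients $O(\epsilon^{-e}|h(Q)|_2)$.
\end{lem}
\begin{proof}
With probability at least $1/2$, the gradients of $Q$ at $X$ have volume at least $\epsilon$, $|Q(X)|=O(1)$, and $|h(Q(X))|\leq2|h(Q)|_2$. By Lemma \ref{KaneLem}(a), $|h|\leq2|h(Q)|_2$ on a subset of volume $\Omega(\epsilon)$ of a ball of radius $O(1)$ about the origin. Now apply (\ref{CWEqn}) to $h$.
\end{proof}

\section{Proof of the Upper Bounds}\label{UpperSec}

\subsection{Overview of the Proof}

By Lemma \ref{KaneLem}(a), it is enough to approximate $p$ by a polynomial in an independent system. Suppose that the gradient of a member $f$ of top degree is too often close to the span of the gradients of the lower members $Q$. Section \ref{DecompSec} then allows us to approximate $\bar f$ by a sum of products, but their number is proportional to $\#Q$. This feedback produces the Ackermann function. Section \ref{RelSec} shows that, after a polynomial in $\bar Q$ is subtracted from $\bar f$, the number of products depends only on the probability of the bad event. Section \ref{IterSec} iterates these two results.

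In Sections \ref{DecompSec} and \ref{RelSec} we fix integers $e\geq2$ and $L\geq1$ and a number $0<\sigma\leq1$, which is not a parameter. For complex polynomials we write $F\equiv G$ if, up to terms of degree greater than $e$,
\begin{equation}\label{RedEqn}
F-G=\sum_{j\leq CL}a_jb_j+E,\quad a_j(0)=b_j(0)=0,\quad\|a_j\|\|b_j\|\leq\rho^{-CL}\sigma,\quad\|E\|\leq\rho^{-C}\sigma .
\end{equation}
We combine at most $C$ such relations, so we may treat $\equiv$ as transitive. It is preserved by taking a homogeneous component in any set of variables, since this multiplies the number of products by at most $e+1$. In particular, if $F$ and $G$ are forms of degree $e$, we may take (\ref{RedEqn}) to be an exact identity in which $a_j,b_j$ are forms of positive degrees adding up to $e$. If $F$ and $G$ are also real, taking real parts makes these forms real.

\subsection{The Decomposition Lemma}\label{DecompSec}

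The following is a version of \cite[Proposition 11]{Kane} in which the number of products is linear in $L$.

\begin{prop}\label{AbsProp}
If $f$ has degree at most $e$ and $\Pr(|\nabla f(X)|\leq\sigma)\geq\rho^L$, then its homogeneous part $\bar f$ of degree $e$ satisfies $\bar f\equiv0$.
\end{prop}

Since $e\bar f(v)=\langle\nabla\bar f(v),v\rangle$, this follows from the case $F=\nabla f$ of the next lemma. It will matter later that $C$ does not depend on the degree of $F$.

\begin{lem}\label{TaylorLem}
Let $F$ be a vector-valued rational function with $\Pr(|F(X)|\leq\sigma)\geq\rho^L$. For all $x$ in a set of Gaussian measure $\Omega(\rho^L)$, the term of degree $e-1$ in the Taylor series of $F$ at $x$ can be written as
\begin{equation}\label{TaylorEqn}
\sum_{j\leq CL}a_jU_j+E,\qquad\|a_j\|\|U_j\|\leq\rho^{-CL}\sigma,\qquad\|E\|\leq\rho^{-C}\sigma,
\end{equation}
where the $a_j$ are scalar forms of positive degree and $U_j,E$ are vector-valued forms.
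\end{lem}
\begin{proof}
Let $k=L+2$. We claim that for any rational $F$ and any set $S$ of measure $\Omega(\rho^L)$ there is an identity of rational functions of degree $O(1)$,
\begin{equation}\label{OneStepEqn}
DF=F'+\sum_{a=0}^kV_a\otimes W_a,
\end{equation}
such that $|F'|\leq|F|/\rho$ and $|V_a||W_a|\leq\rho^{-L-1}|F|$ on a subset of $S$ of measure $\Omega(\rho^L)$. Here $W_a$ carries the index of differentiation.

Write $F=P/u$ with $u$ scalar. Let $g_a=\langle\zeta_a,P\rangle$ for independent Gaussian vectors $\zeta_1,\ldots,\zeta_k$. Let $\Pi_a(x)$ be the projection orthogonal to $\nabla g_1(x),\ldots,\nabla g_a(x)$, and let $W_a=\Pi_{a-1}\nabla g_a$. Given $x$ and $\zeta_1,\ldots,\zeta_{a-1}$, the vector $W_a$ is a centered Gaussian with $\E|W_a|^2=|DP\,\Pi_{a-1}|^2$, and $\E g_a^2=|P|^2$. By the Paley--Zygmund and Markov inequalities, with conditional probability at least $1/10$,
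$$|W_a|\geq|DP\,\Pi_{a-1}|/2\quad\text{and}\quad|g_a|\leq10|P|.$$
We may therefore fix the $\zeta_a$ so that these inequalities hold for all $a$ on a $10^{-k}$ fraction of $S$. By Lemma \ref{KaneLem}(b), after removing a set of measure $o(\rho^L)$,
$$(|DP\,\Pi_k|/2)^k\leq\prod_{a=1}^k|W_a|\leq\rho^{-L-1}(10|P|)^k .$$
Hence $|DP\,\Pi_k|\leq|P|/\rho$. Now (\ref{OneStepEqn}) holds with
$$F'=\frac{DP\,\Pi_k}{u},\qquad V_0=-F,\qquad W_0=\frac{\nabla u}{u},\qquad V_a=\frac{DP\,W_a}{u|W_a|^2}\quad(a\geq1),$$
where we omit any $W_a$ that vanishes identically. By the Gram--Schmidt formulas, all of these agree almost everywhere with rational functions of degree $O(1)$. The bounds on $|V_a||W_a|$ follow from Lemma \ref{KaneLem}(c) for $P$ and $u$. This proves the claim.

Apply the claim successively to $F_0=F,\ F_1=F_0',\ \ldots,\ F_{e-2}$, starting from $S=\{|F|\leq\sigma\}$. We get
$$D^{e-1}F=F_{e-1}+\sum_{j=0}^{e-2}\sum_{a=0}^kD^{e-2-j}(V_{j,a}\otimes W_{j,a}),$$
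with $|F_j|\leq\rho^{-j}\sigma$ on a set of measure $\Omega(\rho^L)$. By Lemma \ref{KaneLem}(c), outside a set of measure $o(\rho^L)$ each differentiation of $V_{j,a}$ or $W_{j,a}$ multiplies its norm by at most $\rho^{-L-1}$. Expand by the product rule and put $v$ in all $e-1$ indices of differentiation. Each derivative of $W_{j,a}$ becomes a scalar form of positive degree, and we obtain (\ref{TaylorEqn}).
\end{proof}

\subsection{The Relative Decomposition Lemma}\label{RelSec}

Let $Q$ be a system whose members have degree less than $e$. Call a tuple $\z$ \emph{regular} if the forms in $Q_\z$ have norm at most $1/\rho$ and $Q_\z^\lin$ has least singular value at least $\rho$. Subtuples of regular tuples are regular.

\begin{prop}\label{RelProp}
For each $s\geq1$ there is a $C_1=C_1(e,s)$ with the following property. Let $f_\alpha$ be harmonic polynomials of degree $e$ and norm $O(1)$, indexed by the $\alpha\in\mathbb Z_{\geq0}^s$ with $|\alpha|=e-1$. Suppose that
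\begin{itemize}
\item for a Gaussian $s$-tuple $\X$, the vector $\sum_\alpha(f_\alpha)^\alpha_\X$ is within $\sigma$ of the span of $Q_\X^\lin$ with probability at least $\rho^L$;
\item a Gaussian $(2s+6)$-tuple is regular with probability at least $1-\rho^{C_1L^2}$.
\end{itemize}
Then for each $\alpha$ we have $\bar f_\alpha\equiv P(\bar Q)$, where $P$ is real, is weighted homogeneous of degree $e$, and has coefficients at most $\rho^{-C}$ in absolute value.
\end{prop}

Neither $C$ nor $C_1$ depends on $\#Q$. The proof uses formal changes of variables. Call a polynomial map \emph{tame} if it has the form $\psi(v)=\Lambda v+\sum_i\phi_i(v)u_i$, where $\Lambda$ is a linear contraction, the sum has $O(1)$ terms, $\phi_i(0)=0$, and $\|\phi_i\|,|u_i|\leq\rho^{-C}$.

\begin{lem}\label{TameLem}
(a) If $\psi$ is tame, then $\|F\circ\psi\|\leq\rho^{-C}\|F\|$ and $\|\langle U,\psi\rangle\|\leq\rho^{-C}\|U\|$. In particular $F\equiv0$ implies $F\circ\psi\equiv0$.

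(b) Let $G=(G_1,\ldots,G_M)$ have $M=O(1)$, $G(0)=0$ and $\|G_i\|\leq\rho^{-C}$. Suppose that the gradients of the $G_i$ at $0$ have least singular value at least $\rho$, and let $\pi$ be the orthogonal projection onto $\ker DG(0)$. Then the tame map $v\mapsto(t,w)=(G(v),\pi v)$ has a tame inverse $\psi(t,w)$, up to terms of degree greater than $e$.
\end{lem}
\begin{proof}
Part (a) follows from the expansion $F\circ\psi=\sum_\kappa\phi^\kappa\,(\partial_u^\kappa F)(\Lambda v)/\kappa!$ and the properties of the Fock norm. For (b), choose $u_i\perp\ker DG(0)$ such that $DG(0)u_i$ is the $i$th basis vector. Then $|u_i|\leq1/\rho$. Let $G_i'$ be the nonlinear part of $G_i$. Starting from $\psi=0$, apply
$$\psi\longmapsto w+\sum_i\big(t_i-G_i'(\psi)\big)u_i$$
$e$ times, discarding terms of degree greater than $e$. Each iterate is tame by (a), and agrees with the formal inverse to one more degree than the previous iterate.
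\end{proof}

\begin{proof}[Proof of Proposition \ref{RelProp}]
Fix $\alpha$ and write $f=f_\alpha$. We first express $\bar f$ in terms of the derived forms at a random tuple. We then remove the dependence on the tuple by comparing two independent samples. The constants $C$ below do not depend on $C_1$, which is chosen last. The sets of tuples that occur are semialgebraic, and hence measurable.

\emph{Step 1: an identity for the gradient.} The vectors $Q_\x^\lin$ are linearly independent for almost every $\x$. So the component of $\sum_\beta(f_\beta)_\x^\beta$ orthogonal to them is
$$F(\x)=\sum_\beta(f_\beta)^\beta_\x-\sum_{\ell\in Q_\x^\lin}\lambda_\ell(\x)\,\ell$$
for rational functions $\lambda_\ell$ of degree $O(1)$. Apply Lemma \ref{TaylorLem} to $F$, and take the coefficient of $\tau^\alpha$ in the Taylor series of $F(\x+\tau v)$. By (D2), the first sum contributes $\frac{(e-1)!}{\alpha!}\nabla\bar f(v)$. The second contributes a combination of the gradients of $Q_\x$ with polynomial coefficients. Thus for a set of $\x$ of measure $\Omega(\rho^L)$,
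\begin{equation}\label{GradEqn}
\nabla\bar f=\sum_{g\in Q_\x}\mu_g\nabla g+\sum_{j\leq CL}a_jU_j+E,
\end{equation}
with $a_j,U_j,E$ as in (\ref{TaylorEqn}). We need no bound on the polynomials $\mu_g$.

\emph{Step 2: integration.} Given such an $\x$, apply Lemma \ref{PointLem}. With probability at least $\rho^{CL^2}$, the point $y=x'+ix''$ satisfies $|a_j(y)|\|U_j\|\leq\sigma$ for all $j$, and translation by $y$ multiplies the norms of $\bar f,a_j,U_j,E$ by at most $1/\rho$. Since $C_1$ is large, for a set of $\z=(\x,x',x'')$ of measure at least $\rho^{CL^2}$ all of this holds and $\z$ is regular.

By (D3), Lemma \ref{TameLem}(b) applies to $G(v)=Q_\x(y+v)-Q_\x(y)$. Let $\psi$ be the resulting inverse, put $H(t,w)=\bar f(y+\psi(t,w))$, and let $\mathcal D=\sum w_i\,\partial/\partial w_i$. Then $\mathcal DH=\langle\nabla\bar f(y+\psi),\mathcal D\psi\rangle$, and $\mathcal D\psi$ is tame. For $g\in Q_\x$, the polynomial $g(y+\psi)$ does not depend on $w$ in degrees at most $e$. So in those degrees the first sum in (\ref{GradEqn}) contributes nothing to $\mathcal DH$, and
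$$\mathcal DH\equiv\sum_ja_j(y+\psi)\,\langle U_j(y+\psi),\mathcal D\psi\rangle+\langle E(y+\psi),\mathcal D\psi\rangle\equiv0 .$$
In the last step, the contributions of the constants $a_j(y)$ go into the error term. The operator $\mathcal D$ multiplies the part of degree $j$ in $w$ by $j$. It follows that $H(t,w)\equiv H(t,0)$. Substituting back gives $\bar f(y+v)\equiv H(G(v),0)$. Taking the part of degree $e$ and using (D3), we find that
\begin{equation}\label{SampleEqn}
\bar f\equiv P_\z(Q_\z),
\end{equation}
where $P_\z$ is weighted homogeneous of degree $e$ with coefficients at most $\rho^{-C}$.

\emph{Step 3: comparing two samples.} Let $\z$ and $\z'$ both satisfy (\ref{SampleEqn}), and let $\Gamma=Q_{(\z,\z')}$. The sublists $Q_\z$ and $Q_{\z'}$ of $\Gamma$ overlap exactly in $\bar Q$. Regard $S=P_\z-P_{\z'}$ as a polynomial in variables indexed by $\Gamma$. Then $S(\Gamma)\equiv0$, so there is an identity of forms $S(\Gamma)=\sum a_jb_j+E$ as in (\ref{RedEqn}).

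Apply Lemma \ref{PointLem} again. With probability at least $\rho^{CL^2}$, a new point $y$ satisfies $|a_j(y)|\|b_j\|\leq\sigma$ and $|b_j(y)|\|a_j\|\leq\sigma$, and translation by $y$ multiplies the norms of $a_j,b_j,E$ by at most $1/\rho$. These conditions give $S(\Gamma(y+v))\equiv0$. The tuples $(\z,\z',\operatorname{Re}y,\operatorname{Im}y)$ obtained in this way have $2s+6$ points and form a set of measure at least $\rho^{CL^2}$. So one of them is regular, and we fix it.

By (D3), Lemma \ref{TameLem}(b) applies to $\Gamma(y+v)-\Gamma(y)$. Substituting $v=\psi(t,0)$ gives
$$S(\Gamma(y)+t)\equiv0$$
as a polynomial in the \emph{free} variables $t$. For each variable indexed by a member of $Q_\z$, substitute that form, and set the other variables to zero. This is a tame substitution. Since $S$ is weighted homogeneous of degree $e$, the shift by $\Gamma(y)$ does not affect the part of degree $e$ of the result. That part reads $P_\z(Q_\z)\equiv P_{\z'}(\bar Q,0)$. With (\ref{SampleEqn}) this gives $\bar f\equiv P_{\z'}(\bar Q,0)$, and we take real parts.
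\end{proof}

\subsection{Proof of Theorems \ref{PolyThm} and \ref{AckThm}(a)}\label{IterSec}

In the next two statements $N$, $L$ and $1/c$ are positive integers, and $c\leq1/2$. A system $Q$ \emph{captures} a system $\cG$ if each $g\in\cG$ is within $L^2$ distance $\epsilon^N$ of $\cA_{\deg g}(Q)$.

\begin{prop}\label{MainProp}
Let $\cG$ be a system of degree at most $e$ with $k_j$ members of degree $j$, and put $B_j=NL/c+k_{j+1}+\cdots+k_e$. Then $\cG$ is captured by systems $Q$ of degree at most $e$ of each of the following kinds.
\begin{enumerate}
\item[(i)] $Q$ is $(s,c,L)$-independent, and has at most $k_j+B_j^C$ members of each degree $j$.
\item[(ii)] $Q$ is $(1,c,L+\#Q)$-independent. Its size is at most $k_1$ if $e=1$, at most $A_2(B_0^C)$ if $e=2$, and at most $A_e(C(k_e+1)^3B_0)$ if $e\geq3$.
\end{enumerate}
\end{prop}

Both parts are proved by the same iteration, and the next lemma supplies one step of it.

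\begin{lem}\label{StepLem}
For $e\geq2$ and $s\geq1$ there is a $C$ with the following property. Let $k\geq1$ and $B=kL/c$. Let $Q$ be a system of degree less than $e$, and let $f=(f_1,\ldots,f_l)$ be a system of $l\leq k$ polynomials of degree $e$. Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] $Q$ is $(2s+6,B^{-C},B^C)$-independent, and $(f,Q)$ is not $(s,c,L)$-independent. Put $r=B^C$.
\item[(ii)] $s=1$, $Q$ is $(1,c/2,L+k+1+\#Q)$-independent, and $(f,Q)$ is not $(1,c,L+l+\#Q)$-independent. Put $r=B^C(1+\#Q)$.
\end{enumerate}
Then there are a unit vector $u\in\R^l$, a harmonic $f^*$ of degree $e$ with $|f^*|_2\leq1$, and a system $Q^+$ obtained by adding to $Q$ at most $r$ members of degree less than $e$, such that
$$\varphi=\sum_ju_jf_j-\epsilon^{c/(Ck)}f^*$$
is a polynomial in $Q^+$ of weighted degree at most $e$ with coefficients at most $\epsilon^{-r}$.
\end{lem}
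\begin{proof}
The list $f^\lin_\X$ has at most $\kappa=k\binom{s+e-2}{e-1}$ members. Let $\sigma=\epsilon^{c/(2\kappa)}$ and $\rho=\sigma^{1/C_0}$, where $C_0$ is three times a constant $C$ that is valid in Propositions \ref{AbsProp} and \ref{RelProp}. Let $L_0=L$ in case (i), and $L_0=L+l+\#Q$ in case (ii).

With probability at least $\epsilon^{L_0}/2$ the following all hold:
\begin{itemize}
\item the vectors $(f,Q)_\X^\lin$ have lengths at most $\epsilon^{-1/4}$ and volume less than $\epsilon^c$;
\item $Q_\X^\lin$ has volume at least $\epsilon^{c/2}$ and least singular value at least $\epsilon^c$.
\end{itemize}
The projections of $f_\X^\lin$ orthogonal to $Q_\X^\lin$ then have volume less than $\epsilon^{c/2}$. So some unit combination of $f^\lin_\X$ is within $\sigma$ of the span of $Q_\X^\lin$. Round its coefficients to an $\epsilon^2$-net of the sphere. We obtain a fixed unit vector $(u_{j\alpha})$ for which this holds, with $2\sigma$ in place of $\sigma$, with probability $\Omega(\epsilon^{L_0+2\kappa})$.

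In case (i), apply Proposition \ref{RelProp} to $f_\alpha=\sum_ju_{j\alpha}f_j$, with $L$ replaced by some $L'\leq B^C$. Its second hypothesis holds if the constant in the present lemma is large enough. Choose $\alpha$ so that the vector $(u_{j\alpha})_j$ has norm at least $1/C$, and let $u$ be its normalization.

In case (ii), the vector $\sum u_j\nabla f_j(X)$ is within $2\sigma$ of some $\sum\lambda_i\nabla q_i(X)$ with $|\lambda|\leq1/\epsilon$. Round the $\lambda_i$ to multiples of $\epsilon^2$. This gives a fixed polynomial $\sum u_jf_j-\sum\lambda_iq_i$ whose gradient has norm at most $3\sigma$ with probability $\Omega(\epsilon^{L_0+2k+3\#Q})$. Apply Proposition \ref{AbsProp} with some $L'\leq B^C(1+\#Q)$, and put $P=0$.

In both cases we have an identity of real forms
$$\sum u_j\bar f_j=P(\bar Q)+\sum_{j\leq CL'}a_jb_j+E,\qquad\|a_j\|\|b_j\|\leq\rho^{-CL'},\qquad\|E\|\leq\sqrt\sigma .$$
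Write $\hat a=\exp(-\Delta/2)a$, and put $f^*=\epsilon^{-c/(Ck)}\hat E$. The polynomial $\varphi-P(Q)-\sum\hat a_j\hat b_j$ has degree less than $e$ and $L^2$ norm at most $\rho^{-CL'}$. To form $Q^+$, add its nonconstant harmonic components and the $\hat a_j,\hat b_j$ to $Q$, all normalized.
\end{proof}

\begin{proof}[Proof of Proposition \ref{MainProp}]
We use induction on $e$, for all $s$ at once. For $e=1$, take an orthonormal basis of the span of $\cG$. Let $e\geq2$, let $g$ be the list of members of $\cG$ of degree $e$, and let $k=\max(k_e,1)$. We maintain a system $f$ of at most $k_e$ polynomials of degree $e$, a system $Q$ of lower degree, and a matrix $M$ with entries $O(1)$, such that:
\begin{itemize}
\item each entry of $g-Mf$ is within $O(\epsilon^{N+1})$ of $\cA_e(Q)$;
\item each member of $\cG$ of degree $j<e$ is within $O(\epsilon^{N+1})$ of $\cA_j(Q)$;
\item $Q$ has the independence required in the relevant case of Lemma \ref{StepLem}.
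\end{itemize}
Initially $f=g$, $M$ is the identity, and $Q$ is given by the inductive hypothesis. We stop when $(f,Q)$ has the desired independence. At that point it captures $\cG$. Until then we make one of two moves.

\emph{Deletion.} Suppose that $|Mu|\leq\epsilon^{N+1}$ for some unit vector $u$, and let $u_j$ be its largest entry in absolute value. Replace $f$ by $(f-uf_j/u_j)/2$ and $M$ by $2M$. This changes $Mf$ by $O(\epsilon^{N+1})$. The $j$th entry of $f$ is now zero, and we delete it together with the $j$th column of $M$.

\emph{Refinement.} If no deletion is possible, apply Lemma \ref{StepLem}. Put $\mu=\epsilon^{c/(Ck)}$, and let $u_j$ be the largest entry of $u$ in absolute value. Use the identity
$$f_j=\Big(\varphi+\mu f^*-\sum_{i\neq j}u_if_i\Big)\Big/u_j$$
to replace $f_j$ by $f^*$. This multiplies $M$ on the right by a matrix with entries $O(1)$ and determinant $\mu/u_j$. It changes each entry of $g-Mf$ by $O(1)\varphi$. The elements of $\cA_1(Q),\ldots,\cA_e(Q)$ that witness the first two conditions have norm $O(1)$, so their coefficients are $O(\epsilon^{-e})$ by Lemma \ref{CoefLem}. Hence those conditions now hold for $Q^+$, with coefficients $O(\epsilon^{-r-e})$. Apply the inductive hypothesis to $Q^+$, with $N+1+r+e$ in place of $N$, to obtain a new $Q$ with the required independence. Substituting the approximations to the members of $Q^+$ does not increase weighted degrees, and it adds $O(\epsilon^{N+1})$ to the errors.

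\emph{The number of moves.} A refinement multiplies the volume of the columns of $M$ by at most $\sqrt k\,\mu$, and it is made only when this volume is at least $\epsilon^{(N+1)k}$. So at most $Ck^2N/c$ refinements occur in a row. There are at most $k$ deletions, and therefore $T\leq Ck^3N/c$ refinements in total. In particular only boundedly many parameter values occur, and all the implied constants are uniform.

\emph{The size in case (i).} Here $T$, $r$, and the values of $N$, $L$ and $1/c$ passed to the inductive hypothesis are all at most $B_{e-1}^C$. For $j<e$, let $n_j$ be the largest number of members of degree $j$ in any system that occurs. Then
$$n_j\leq k_j+(T+1)\Big(r+\big(B_{e-1}^C+n_{j+1}+\cdots+n_{e-1}\big)^C\Big).$$
Downward induction on $j$ gives $n_j\leq k_j+B_j^C$.

\emph{The size in case (ii).} If $e=2$, each refinement multiplies $1+\#Q$ by at most $B_0^C$, so the final size is at most $2^{B_0^C}$. Let $e\geq3$, and suppose that $t\geq B_0$ bounds $\#Q$ before a refinement. Afterwards
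$$\#Q\leq A_{e-1}(t^C)\leq A_{e-1}(A_{e-1}(t)),$$
provided that $t$ exceeds a constant depending only on $e$. The same bound holds for the initial $Q$. Starting from $t=A_e(B_0+C)$, each refinement thus raises the argument of $A_e$ by at most $2$. The final size is at most $A_e(B_0+C+2T+3)$, as required.
\end{proof}

\begin{proof}[Proof of Theorems \ref{PolyThm} and \ref{AckThm}(a)]
Normalize $|p|_2=1$, and let $\cG$ consist of the nonconstant harmonic components of $p$, so that every $k_j\leq1$. Apply Proposition \ref{MainProp} with $e=d$ and $s=1$, using $\lceil N\rceil+1$ in place of $N$ and $c'=1/\lceil2/c\rceil$ in place of $c$. This gives a $p_0\in\cA_d(Q)$ within $\epsilon^N$ of $p$. Let $\cE$ be the set on which the gradients of $Q$ have volume at least $\epsilon^{c'}$. By Lemma \ref{KaneLem}(a),
$$\Pr(X\in\cE,\ Q(X)\in S)=O(\epsilon^{-c/2}\vol(S)).$$
Case (i) with $L=\lceil N\rceil$ now gives Theorem \ref{PolyThm}. In case (ii) with $L=1$, we have $m=\#Q\leq A_d(O_d(N/c))$. A box of side $2\epsilon$ then has probability at most $O(\epsilon^{m-c/2})+\epsilon^{m+1}\leq\epsilon^{m-c}$, which gives Theorem \ref{AckThm}(a).
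\end{proof}

\section{Proof of the Lower Bounds}\label{LowerSec}

\subsection{Overview of the Proof}

The joint density of $x_1,\ldots,x_t$ and $\sum x_iy_i$ blows up like $1/|x|$ near the origin. This suggests that a diffuse family that determines the $x_i$ and $\sum x_ig_i$ must also determine each $g_i$ on the subspace $x=0$. In this way $t$ variables and one polynomial of degree $e$ yield $t$ polynomials of degree $e-1$. Each of these can be used in turn to yield more variables, which is the Ackermann recursion.

The difficulty is that ``determines'' holds only approximately, and there are far too many steps to lose a power of $\epsilon$ in each. We therefore measure the dependence of $f$ on the $q_i$ by the size of $dq_1\wedge\cdots\wedge dq_m\wedge df$. This expression is linear in $f$, and each step loses only a constant factor.

Let $R=\lceil N/(3c)\rceil-1$, and choose $\gamma\in(c,1/2)$ with $3\gamma R<N$. Put
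$$\theta=\epsilon^\gamma,\qquad r=\theta^2\geq\epsilon,\qquad\delta=\theta^3,\qquad p=\sum_{j=1}^R\delta^{j-1}f_j,$$
where the $f_j$ are polynomials in $n$ variables, chosen below, that do not depend on $\epsilon$. In this section implied constants may depend on $n$.

If one of the lower bounds fails, then along a sequence $\epsilon\to0$ there are $(\epsilon,\epsilon^{-c})$-diffuse decompositions $p_0=h(Q)$, with or without defect, that violate it. We may assume that $Q=(q_1,\ldots,q_m)$ has a fixed size, and in both of our examples this size satisfies $m<n$. We work along this sequence. The $q_i$ have coefficients $O(1)$, and $p-p_0$ has coefficients $O(\epsilon^N)$.

\subsection{Pinned Polynomials}

Write $\omega=dq_1\wedge\cdots\wedge dq_m=\sum_{|I|=m}\omega_I\,dx_I$. For a set $Z$ of variables, let $(Z)$ be the ideal that it generates.

\begin{defn}
Let $\fa$ be an ideal generated by monomials. A polynomial $f$ is \emph{pinned modulo $\fa$} if every monomial outside $\fa$ has coefficient $O(\delta)$ in $\omega\wedge df$. A set of variables is \emph{admissible} if it can be ordered $z_1,z_2,\ldots$ so that each $z_i$ is pinned modulo $(z_1,\ldots,z_{i-1})$.
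\end{defn}

A pinned polynomial remains pinned modulo any larger ideal. Since $\omega\wedge dp_0=0$, we have $\omega\wedge dp=O(\delta^R)$. Dividing by $\delta^{j-1}$ shows that
\begin{equation}\label{PinEqn}
\text{$f_j$ is pinned modulo $\fa$ if all partial derivatives of $f_1,\ldots,f_{j-1}$ lie in $\fa$.}
\end{equation}

Diffuseness enters only through the following proposition.

\begin{prop}\label{CountProp}
Let $Z$ be admissible. Suppose that there is no defect, or that the defect is $\epsilon^N$ and $|Z|\leq R$. Then at most $m$ variables are pinned modulo $(Z)$.
\end{prop}

To prove it, we need a way of finding boxes with too much mass.

\begin{lem}\label{HeavyLem}
Let $Z\subseteq I$ be sets of variables. Let $B$ be a ball of radius $\Theta(1)$, centered in $[-1,1]^n$, inside an affine subspace obtained by fixing the variables in $Z$. Suppose that
\begin{itemize}
\item for each $l\notin I$ there is a smooth vector field $\xi_l=\partial_l+\sum_{i\in I\setminus Z}\xi_{li}\partial_i$ on $B$ with $\xi_l=O(1)$ and $DQ\,\xi_l=O(r)$;
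\item either $|I|<m$, or $|I|=m$ and $\omega_I=O(\theta)$ on $B$.
\end{itemize}
Then $\Pr(X\notin\cE)=\Omega(r^{|Z|})$.
\end{lem}
\begin{proof}
Let $B'$ be the concentric ball of half the radius, and let $z\in B'$. For $t$ in a ball of small constant radius in $\R^{I^c}$, follow $\sum t_l\xi_l$ from $z$ for unit time. We reach a point $z(t)\in B$ with $z(t)_{I^c}=z_{I^c}+t$ and $Q(z(t))=Q(z)+O(r)$. By Taylor's theorem, $Q(z(t)+w)=Q(z)+O(r)$ for all $w$ in
$$\{w\in\R^I:\ |w|\leq\theta,\ |DQ(z(t))w|\leq r\}.$$
This set has $|I|$-dimensional volume $\Omega(r^m/\theta)$. If $|I|<m$, this is because it contains a ball of radius $\Omega(r)$. If $|I|=m$, the singular values $s_i$ of $DQ(z(t))$ on $\R^I$ are $O(1)$ and have product $O(\theta)$. So $\prod\max(s_i,\theta)=O(\theta)$, while the volume is $\Omega(r^m/\prod\max(s_i,\theta))$.

Integrating over $t$, we find that for a large constant $K$ and every $z\in B'$, the ball of radius $Kr$ about $Q(z)$ contains $Q(X)$ with probability $\Omega(r^m/\theta)$. Since $r\geq\epsilon$, the part of this probability that comes from $\cE$ is $O(\epsilon^{-c}r^m)=o(r^m/\theta)$. So at least half of it comes from outside $\cE$. Take these balls about the points of a maximal $r$-separated subset of $Q(B')$. They have bounded overlap, and for large $K$ they cover the image of the $r$-neighborhood of $B'$. That neighborhood has Gaussian measure $\Omega(r^{|Z|})$.
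\end{proof}

\begin{proof}[Proof of Proposition \ref{CountProp}]
Since $2\gamma R<N$, the conclusion of Lemma \ref{HeavyLem} is impossible for $Z$ and its subsets. For an affine subspace $S$, let $W(S)$ be the maximum of the $|\omega_I|$ on $S\cap[-1,1]^n$. We show by induction on $|Z|$ that $W(\{Z=0\})>\theta$ for small $\epsilon$. This suffices. Indeed, if $x_i$ is pinned modulo $(Z)$, then $\omega_I=O(\delta)$ on $\{Z=0\}\cap[-1,1]^n$ whenever $i\notin I$. So a maximizing $I$ contains every such variable.

We will use the fact that a polynomial of bounded degree keeps at least half of its maximum absolute value over a cube on a ball of radius $\Omega(1)$ about a maximizing point.

First let $Z=\emptyset$. Let $\Delta_a$ be the largest absolute value of an $a\times a$ minor of $DQ$ on $[-1,1]^n$, with $\Delta_0=1$ and $\Delta_{m+1}=0$. Take the least $a$ with $\Delta_{a+1}\leq r\Delta_a$, so that $\Delta_a>0$. Take a maximizing $a\times a$ minor, with column set $I$, and a ball $B$ on which its absolute value is at least $\Delta_a/2$. Cramer's rule gives bounded fields $\xi_l=\partial_l+\sum_{i\in I}\xi_{li}\partial_i$ that are annihilated by the $a$ rows of $DQ$ used in this minor. Each remaining entry of $DQ\,\xi_l$ is, up to sign, a minor of order $a+1$ divided by the chosen minor. It is therefore $O(r)$. Lemma \ref{HeavyLem} now forces $a=m$ and $\Delta_m>\theta$.

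Next let $Z=Z_0\cup\{z\}$, where $z$ is last in the admissible order. Suppose that $W(\{Z=0\})\leq\theta$. Since $W(\{Z_0=0\})>\theta$, by continuity there is a $b\in[-1,1]$ such that $S=\{Z_0=0,\ z=b\}$ has $W(S)=\theta$. Choose $I$ and a ball $B\subset S$ of radius $\Theta(1)$ on which $|\omega_I|\geq\theta/2$. On $B$ every $\omega_{I'}$ is $O(\theta)$. All the variables of $Z$ are pinned modulo $(Z_0)$, so on $B$ we have $\omega_{I'}=O(\delta)$ unless $I'\supseteq Z$. In particular $I\supseteq Z$. By Cramer's rule, for $l\notin I$ the kernel of $DQ$ contains the bounded field
$$\partial_l+\sum_{i\in I}\pm\frac{\omega_{(I\setminus\{i\})\cup\{l\}}}{\omega_I}\,\partial_i .$$
Its components in $Z$ are $O(\delta/\theta)=O(r)$. Deleting them gives fields as in Lemma \ref{HeavyLem}, which is a contradiction.
\end{proof}

\subsection{The Construction}

It remains to choose the $f_j$ so that many variables are pinned.

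\begin{lem}\label{DivLem}
Let $V=\{x_1,\ldots,x_t\}$ be disjoint from $Z$, and let the $g_i$ be polynomials that do not depend on $\epsilon$. If the $x_i$ and $f=\sum x_ig_i$ are pinned modulo $(Z)+(V)^2$, then every $g_i$ is pinned modulo $(Z\cup V)$.
\end{lem}
\begin{proof}
Modulo $(Z)+(V)^2$ we have
$$\sum x_i\,\omega\wedge dg_i=\omega\wedge df-\sum g_i\,\omega\wedge dx_i=O(\delta).$$
If $\nu$ is a monomial outside $(Z\cup V)$, then the coefficient of $x_i\nu$ on the left is the coefficient of $\nu$ in $\omega\wedge dg_i$.
\end{proof}

\begin{lem}\label{GadgetLem}
Let $e\geq3$ and $k\geq2$, and let $V$ be a set of $4k$ variables. There are disjoint sets $U,V'$ of new variables with $|V'|=4A_{e-1}(k)$, and a polynomial $G_e(V)\in(V)(U)$ of degree $e$ in the variables $V\cup U\cup V'$, with the following property.

Suppose that $Z$ is disjoint from $V\cup U\cup V'$, that $Z\cup V$ is admissible, and that $G_e(V)$ and the variables in $V$ are pinned modulo $(Z)+(V)^2$. Then $Z'=Z\cup V\cup U$ is admissible, and the variables in $V'$ are pinned modulo $(Z')$.
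\end{lem}

We call $V'$ the \emph{output} of $G_e(V)$. The construction depends only on $e$ and $k$.

\begin{proof}
We use induction on $e$. Take disjoint sets $V_0,\ldots,V_k=V'$ of new variables with $|V_j|=4A_{e-1}(j)$. For each $j<k$ we define a \emph{link} from $V_j$ to $V_{j+1}$.
\begin{itemize}
\item If $e=3$ or $j=0$, then $|V_{j+1}|=2|V_j|$. Write $V_j=\{y_i\}$ and $V_{j+1}=\{y_i',y_i''\}$. The link is the pair of quadrics $\sum y_iy_i'$ and $\sum y_iy_i''$.
\item Otherwise the link is $G_{e-1}(V_j)$, with output $V_{j+1}$ and with its remaining variables new.
\end{itemize}
List the four variables of $V_0$ and the polynomials of all the links as $g_1,g_2,\ldots$. There are at most $4+2k\leq4k$ of them, and we pad the list with zeros. Writing $V=\{x_1,\ldots,x_{4k}\}$, put $G_e(V)=\sum x_ig_i$. Let $U$ consist of all the new variables outside $V'$. Every $g_i$ lies in $(U)$, so $G_e(V)\in(V)(U)$.

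By Lemma \ref{DivLem}, the variables of $V_0$ and all the links are pinned modulo $(Z_0)$, where $Z_0=Z\cup V$. Suppose that $V_j$ is pinned modulo $(Z_j)$ for an admissible $Z_j\supseteq Z_0$ that contains no variable of the remaining links. Then $Z_j\cup V_j$ is admissible. Apply Lemma \ref{DivLem} or the inductive hypothesis to the link from $V_j$ to $V_{j+1}$. It shows that $V_{j+1}$ is pinned modulo $(Z_{j+1})$, where the admissible set $Z_{j+1}$ consists of $Z_j$ and the variables of this link outside $V_{j+1}$. After $k$ steps we reach $Z_k=Z'$.
\end{proof}

Both examples begin with $f_i=x_i^3$ for $1\leq i\leq t$. By (\ref{PinEqn}), $3x_i^2\,\omega\wedge dx_i=O(\delta)$ modulo $(x_1^2,\ldots,x_{i-1}^2)$. The generators of this ideal do not involve $x_i$, so $x_i$ is pinned modulo it. Using (\ref{PinEqn}) once more, we find that
\begin{equation}\label{SeedEqn}
\{x_1,\ldots,x_t\}\text{ is admissible, and }x_1,\ldots,x_t,f_{t+1}\text{ are pinned modulo }(x_1^2,\ldots,x_t^2).
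\end{equation}

\begin{proof}[Proof of Theorem \ref{AckThm}(b)]
Let $t=8$, $V_1=\{x_1,\ldots,x_8\}$ and $K=R-7\geq2$. For $1\leq j<K$, let $f_{8+j}=G_d(V_j)$, and let $V_{j+1}$ be its output. Then $|V_j|=4A_d(j)$.

By (\ref{SeedEqn}), Lemma \ref{GadgetLem} applies to $G_d(V_1)$ with $Z=\emptyset$. Suppose that it has been applied to $G_d(V_1),\ldots,G_d(V_j)$, so that $V_{j+1}$ is pinned modulo $(Z')$ for an admissible $Z'$. Then $Z'\cup V_{j+1}$ is admissible. The polynomials $f_1,\ldots,f_{8+j}$ lie in $(Z')^2$, so their derivatives lie in $(Z')$. If $j+1<K$, then $G_d(V_{j+1})$ is pinned modulo $(Z')$ by (\ref{PinEqn}), and the lemma applies again. In the end $V_K$ is pinned modulo $(Z')$ for an admissible $Z'$. Proposition \ref{CountProp} gives
$$m\geq4A_d(K)=4A_d(\lceil N/(3c)\rceil-8),$$
contrary to the choice of the decompositions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DefectThm}]
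Let $t=R-1$. We may assume that $t\geq d-1$. Put $f_R=\sum_Sx^Sy_S$, where $S$ runs over the subsets of $\{1,\ldots,t\}$ of size $d-1$, $x^S=\prod_{i\in S}x_i$, and the $y_S$ are new variables. By (\ref{SeedEqn}),
$$\sum_Sx^S\,\omega\wedge dy_S=O(\delta)\quad\text{modulo }(x_1^2,\ldots,x_t^2).$$
Taking the coefficient of $x^S$ shows that each $y_S$ is pinned modulo $(x_1,\ldots,x_t)$. Proposition \ref{CountProp} gives $m\geq\binom{t}{d-1}$.
\end{proof}

\section{Conclusion}\label{ConclusionSec}

The Ackermann growth in Kane's theorem is unavoidable, but for fixed $d$ it becomes polynomial once an event of probability $\epsilon^N$ is discarded. Some quantitative questions remain open. We have not determined the constant in $A_d(\Theta_d(N/c))$. The exponent of $N/c$ in Theorem \ref{PolyThm} must be at least $d-1$, and the one that our proof gives is much larger. Finally, we have not tried to optimize how small $\epsilon$ must be. Doing so would be needed to improve the dependence on $d$ in the applications of \cite{Kane}.

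\end{document}
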